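\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\kk}{\mathrm{k}}

\begin{document}

\title{Polynomial growth and a sharp threshold in Pl\"unnecke type dimension estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional subspace of a division algebra, with $\dim A^{2}\leq\alpha\dim A$. In the commutative case, Lecouvey proved that $\dim A^{n}\leq\alpha^{n}\dim A$. We replace $\alpha^{n}$ by a polynomial in $n$ of degree $\lfloor2\alpha\rfloor-2$, the least possible degree, and we find the exact optimal bound when $2\alpha$ is an integer and $n$ is large in terms of $\alpha$. We then show that commutativity can be removed from Lecouvey's estimate if and only if $\alpha\leq2$. More generally, the inequality $\dim A^{m}\leq\alpha\dim A$ controls the higher powers of $A$ in all division rings if and only if $\alpha\leq m$.
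\end{abstract}

\section{Introduction}

Suppose a finite subset $S$ of an abelian group, written multiplicatively, satisfies $|S^{2}|\leq\alpha|S|$. An old question of additive number theory asks how fast its powers can grow. The basic answer is the Pl\"unnecke--Ruzsa inequality $|S^{n}|\leq\alpha^{n}|S|$ (see \cite{Ruz}, and \cite{Pet} for a short proof). It has two well-known complements. First, Ruzsa's covering lemma gives a bound which is polynomial in $n$, of degree $O(\alpha^{4})$; see \cite[Section 5]{San}, and \cite{GR} for a refinement. For sets of integers, Tao asked in 2004 for the optimal bound, and this is the subject of recent work of Han and Zhong \cite{HZ}. Second, commutativity can be traded for small tripling: in any group, $|S^{3}|\leq\alpha|S|$ implies $|S^{n}|\leq\alpha^{O(n)}|S|$ (see \cite{Tao}).

We are concerned with the linear form of this question. Throughout, $K$ is a division ring and $\kk$ is a central subfield. A subspace is a finite-dimensional $\kk$-subspace of $K$, and $AB$ denotes the span of the products $ab$ with $a\in A$ and $b\in B$. Lecouvey obtained the following result \cite[Theorem 3.3]{Lec}.

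\begin{theorem}[Lecouvey]\label{ThLec}
Suppose $K$ is commutative, and let $A,B$ be nonzero subspaces with $\dim AB\leq\alpha\dim A$. Some nonzero subspace $X\subseteq A$ satisfies $\dim XB^{n}\leq\alpha^{n}\dim X$ for all $n\geq1$. Consequently, if $\dim A^{2}\leq\alpha\dim A$, then $\dim A^{n}\leq\alpha^{n}\dim A$.
\end{theorem}

Most other work on products of subspaces concerns lower bounds and inverse theorems. Kneser's theorem was linearized in \cite{HLX} and extended in \cite{BSZ,BL}, and theorems of Kemperman and Olson were linearized in \cite{EL}. For function fields, a version of Freiman's dimension lemma is proved in \cite{BCZ} and a $3k-4$ theorem in \cite{CZ}. Macaulay's theorem, applied to sumsets in \cite{EM}, also bounds $\dim A^{n}$, but by a polynomial whose degree grows with $\dim A$.

The usual proofs of the two complements rely on the set $S^{-1}$. They do not carry over to subspaces, because the inverses of the nonzero elements of a subspace may span a space of infinite dimension. We shall see that the first complement nevertheless holds, with the optimal degree, and that the second is false. Our main results are as follows.

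\begin{itemize}
\item Let $K$ be commutative, $\dim A^{2}\leq\alpha\dim A$ and $\delta=\lfloor2\alpha\rfloor-2$. Then
\[
\dim A^{n}\leq\alpha^{4}\binom{8n+\delta}{\delta}\dim A\qquad\text{for all }n\geq 1,
\]
and the degree $\delta$ cannot be lowered. If $2\alpha$ is an integer and $n\geq\alpha^{6}8^{\delta}$, the largest possible value of $\dim A^{n}/\dim A$ is exactly $\frac{1}{\delta+1}\binom{n+\delta}{\delta}$ (Theorem \ref{ThField}). There is no hypothesis on $\kk$ or on separability.

\item In an arbitrary division ring, Theorem \ref{ThLec} remains true for $B=A^{m-1}$ when $\alpha\leq m$ (Theorem \ref{ThSkew}). For every $\alpha>m$, the ratio $\dim A^{m+1}/\dim A$ can be arbitrarily large although $\dim A^{m}\leq\alpha\dim A$ (Theorem \ref{ThEx}).

\item Beyond this threshold, $\dim A^{m}\leq m\dim A+\gamma$ implies $\dim A^{n}=O_{m,n}(\dim A+\gamma^{\lceil n/m\rceil})$. This is the correct order for $m<n\leq2m$ (Theorem \ref{ThExcess}).
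\end{itemize}

Section 2 fixes the conventions and collects two tools. Section 3 treats fields, where we obtain a substitute for the covering lemma by differentiating linear relations among generic elements of $A$. Section 4, which is independent of Section 3, treats division rings.

\section{The linear setting}

\subsection{Products of subspaces}

We set $A^{0}=\kk$ and $[r]=\{1,\ldots,r\}$. For nonzero subspaces $U$ and $V$ we have $\dim UV\geq\max(\dim U,\dim V)$. If $K$ is commutative and $U$ is spanned by $t\geq1$ elements, counting monomials gives
\begin{equation}\label{monom}
\dim U^{n}\leq\binom{n+t-1}{t-1}.
\end{equation}
Each statement about division rings has a \emph{mirror image}, obtained by applying it to the opposite ring.

\subsection{Abelian groups as a special case}\label{groups}

We recall how estimates for fields imply estimates for abelian groups, following the idea of \cite{HLX}. Given $G=\mathbb{Z}^{l}\times\prod_{i=1}^{r}\mathbb{Z}/t_{i}\mathbb{Z}$, take
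\[
K=\mathbb{Q}(u_{1},\ldots,u_{l},v_{1},\ldots,v_{r}),\qquad\kk=\mathbb{Q}(v_{1}^{t_{1}},\ldots,v_{r}^{t_{r}}).
\]
To $g=(a,b)\in G$ attach the line $L_{g}=\kk u^{a}v^{b}$. These lines are in direct sum, and $L_{g}L_{h}=L_{gh}$. Hence $A=\bigoplus_{g\in S}L_{g}$ satisfies $\dim A^{n}=|S^{n}|$ for every finite $S\subseteq G$ and every $n$.

\subsection{Linear forms of the lemmas of Petridis and Kemperman}

Let $\rho\geq0$. We call a subspace $X$ \emph{$\rho$-minimal for $B$} if
\[
\dim XB-\dim X'B\leq\rho\,(\dim X-\dim X')\quad\text{for every subspace }X'\subseteq X.
\]
The next lemma is a relative form of \cite[Proposition 3.1]{Lec}. The argument is that of Petridis \cite{Pet}.

\begin{lemma}\label{LemPet}
If $X$ is $\rho$-minimal for $B$, then for all subspaces $W$ and $C$,
\[
\dim(WB+CXB)-\dim WB\leq\rho\,\bigl(\dim(W+CX)-\dim W\bigr).
\]
In particular $\dim CXB\leq\rho\dim CX$.
\end{lemma}

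\begin{proof}
By adding the vectors of a basis of $C$ one at a time, and enlarging $W$ accordingly, we reduce to $C=\kk c$ with $c\neq0$. Put $X'=X\cap c^{-1}W$. Since $cX'B\subseteq WB$, the left side is at most $\dim XB-\dim X'B$. The right side equals $\rho(\dim X-\dim X')$.
\end{proof}

We also need the linear Kemperman theorem of \cite[Section 7]{EL}, which holds in any division ring.

\begin{theorem}[Eliahou--Lecouvey]\label{ThEL}
If $P,Q$ are subspaces with $1\notin P+Q+PQ$, then $\dim\bigl((\kk+P)(\kk+Q)\bigr)\geq\dim P+\dim Q+1$.
\end{theorem}

\begin{lemma}\label{LemKem}
Let $U$ and $V'\subseteq V$ be subspaces. If $UV'\neq UV$, then $\dim UV\geq\dim U+\dim V'$.
\end{lemma}

\begin{proof}
Choose $u\in U$, $v\in V$ and a linear form $\varphi$ on $K$ with $\varphi(UV')=0$ and $\varphi(uv)\neq0$. Let $U'$ be the hyperplane $\{x\in U\mid\varphi(xv)=0\}$ of $U$. Put $P=u^{-1}U'$ and $Q=V'v^{-1}$. The form $w\mapsto\varphi(uwv)$ vanishes on $P+Q+PQ$ but not at $1$. Since $u(\kk+P)(\kk+Q)v\subseteq UV$, Theorem \ref{ThEL} gives the result.
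\end{proof}

\section{Polynomial estimates in fields}

In this section $K$ is commutative, and $A$ is a subspace of dimension $d\geq1$ with $\dim A^{2}\leq\alpha d$.

\begin{theorem}\label{ThField}
Put $\delta=\lfloor2\alpha\rfloor-2$.
\begin{enumerate}
\item For every $n\geq1$,
\[
\dim A^{n}\leq\alpha^{4}\binom{8n+\delta}{\delta}\dim A.
\]
\item If $2\alpha$ is an integer and $n\geq\alpha^{6}8^{\delta}$, then
\[
\dim A^{n}\leq\frac{1}{\delta+1}\binom{n+\delta}{\delta}\dim A.
\]
\end{enumerate}
\end{theorem}

The span $A$ of $\delta+1$ algebraically independent elements has $\dim A^{2}/\dim A=(\delta+2)/2\leq\alpha$ and $\dim A^{n}=\binom{n+\delta}{\delta}$. So the bound in assertion 2 is attained. Since $\binom{8n+\delta}{\delta}\leq8^{\delta}\binom{n+\delta}{\delta}$, assertion 1 is optimal for every $\alpha$, up to a factor independent of $n$.

\subsection{Generic elements and their relations}

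Fix a basis $e_{1},\ldots,e_{d}$ of $A$. Adjoin indeterminates $t_{ih}$, for $i\geq1$ and $h\in[d]$, and put $\kk'=\kk(t_{ih})$ and $K'=K(t_{ih})$. Elements of $K$ that are linearly independent over $\kk$ remain so over $\kk'$, as one sees by clearing denominators and comparing coefficients. The numbers $\dim A^{n}$ are therefore unchanged by this extension of scalars. In the proofs of this section, spans and dimensions are taken over $\kk'$, and we write $A$ for $\kk'A$.

For $i\geq1$ and a finite set $I$ of indices, put
\[
a_{i}=\sum_{h=1}^{d}t_{ih}e_{h}\in A,\qquad T_{I}=\sum_{i\in I}\kk'a_{i}.
\]
The derivation $\partial_{ph}=\partial/\partial t_{ph}$ of $K'$ preserves $\kk'$ and $A$. It sends $a_{p}$ to $e_{h}$ and kills the other $a_{i}$. We call a subspace \emph{$p$-stable} if it is preserved by $\partial_{p1},\ldots,\partial_{pd}$.

Differentiating a generic relation is a classical device, familiar from the work of Gordan and Noether and of Terracini. Here it takes the place of Ruzsa's covering lemma.

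\begin{lemma}\label{LemDer}
Let $p\in I$ and let $X$ be $p$-stable. If $\sum_{i\in I}x_{i}a_{i}=0$ with all $x_{i}\in X$, then $x_{p}A\subseteq T_{I}X$.
\end{lemma}

\begin{proof}
Applying $\partial_{ph}$ gives $x_{p}e_{h}=-\sum_{i\in I}(\partial_{ph}x_{i})a_{i}$ for each $h$.
\end{proof}

For $j\notin I$, define
\[
N(I,j)=\{x\in A\mid xa_{j}\in T_{I}A\}.
\]
A permutation of the indices $i$ induces an automorphism of $K'$ which preserves $\kk'$ and $A$ and permutes the $a_{i}$. Thus $\dim N(I,j)$ depends only on $|I|$, and we denote it by $\nu_{|I|}$. We have $\nu_{0}=0$. Adding the spaces $a_{j}A$ one at a time gives, for every $r\geq0$,
\begin{equation}\label{sum}
\sum_{i=0}^{r}(d-\nu_{i})=\dim T_{[r+1]}A\leq\dim A^{2}\leq\alpha d.
\end{equation}

\begin{lemma}\label{LemN}
Let $N=N(I,j)$ and $T=T_{I\cup\{j\}}$. Then
\begin{enumerate}
\item $N$ is $p$-stable for every $p\notin I\cup\{j\}$,
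\item $NA\subseteq TA$,
\item $N\cdot TA\subseteq T_{I}\cdot TA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in N$, and write $xa_{j}=\sum_{i\in I}x_{i}a_{i}$ with $x_{i}\in A$. Applying $\partial_{ph}$ to this relation proves 1. Lemma \ref{LemDer} with $X=A$ shows that $xA$ and all the $x_{i}A$ lie in $TA$, which proves 2. It follows that both $xT_{I}A$ and $xa_{j}A\subseteq\sum_{i\in I}a_{i}x_{i}A$ lie in $T_{I}TA$. This proves 3.
\end{proof}

\subsection{Reduction to few generators}

The following proposition shows that one large value of $\nu_{i}$ forces $A$ to grow like a space with few generators.

\begin{proposition}\label{PropRed}
Let $D\geq1$ be an integer with $\alpha\leq(D+2)/2$. Suppose that $\nu_{i}>id/(D+1)$ for some $i\in[D]$. Then, for every $n\geq1$,
\[
\dim A^{n}\leq\alpha^{4}\binom{8n+D-1}{D-1}d.
\]
\end{proposition}

\begin{proof}
Put $U=T_{[D]}$ and $T=T_{[D+3]}$. We first pass from $A$ to $T$, and then from $T$ to $U$.

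\medskip
\emph{Step 1: there is $y\neq0$ with $yA^{2}\subseteq T^{2}A$.} Some $r\in[D+1]$ satisfies $\nu_{r}>(r+1)d/(D+3)$. Indeed, otherwise (\ref{sum}) would give
\[
\alpha\geq1+\sum_{r=1}^{D+1}\Bigl(1-\frac{r+1}{D+3}\Bigr)=\frac{D+2}{2}+\frac{1}{D+3}.
\]
Fix such an $r$, and put $X=N([r],r+1)$, $S=T_{[r+1]}$ and $J=[D+3]\setminus[r+1]$. By Lemma \ref{LemN} we have $XA\subseteq SA$. So there is a linear map
\[
\bigoplus_{j\in J}X\longrightarrow SA/SX,\qquad(x_{j})\longmapsto\sum_{j\in J}x_{j}a_{j}.
\]
Its source has dimension $(D+2-r)\nu_{r}$. Its target has dimension at most $(r+1)(d-\nu_{r})$, which is smaller. A nonzero element of the kernel yields a relation $\sum_{j=1}^{D+3}x_{j}a_{j}=0$ with all $x_{j}\in X$ and $x_{p}\neq0$ for some $p\in J$. Since $X$ is $p$-stable, Lemma \ref{LemDer} shows that $y=x_{p}$ satisfies $yA\subseteq TX$. Hence $yA^{2}\subseteq TXA\subseteq T^{2}A$.

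\medskip
\emph{Step 2: for each $j>D$, the space $P_{j}=N([D],j)$ contains an element $z_{j}\neq0$ with $z_{j}a_{j}\in UP_{j}$.} Take $i$ as in the hypothesis. Put $J'=[D+1]\setminus[i]$, and $N_{q}=N([i],q)$ for $q\in J'$. Consider the map
\[
\bigoplus_{q\in J'}N_{q}\longrightarrow T_{[i]}A/T_{[i]}N_{D+1},\qquad(x_{q})\longmapsto\sum_{q\in J'}x_{q}a_{q}.
\]
It is not injective, because $(D+1-i)\nu_{i}>i(d-\nu_{i})$. So there are $x_{q}\in N_{q}$, with $x_{p}\neq0$ for some $p\in J'$, such that
\begin{equation}\label{rel}
\sum_{q\in J'}x_{q}a_{q}\in T_{[i]}N_{D+1}.
\end{equation}
Let $I=[D+1]\setminus\{p\}$. We claim that $N_{q}\subseteq N(I,p)$ for all $q\in J'$. For $q=p$ this holds because $[i]\subseteq I$. For $q\neq p$, Lemma \ref{LemN} gives
\[
N_{q}a_{p}\subseteq N_{q}A\subseteq T_{[i]\cup\{q\}}A\subseteq T_{I}A.
\]
Thus $x_{p}\in N(I,p)$, and (\ref{rel}) gives $x_{p}a_{p}\in T_{I}N(I,p)$. It remains to apply a permutation of the indices taking $(I,p)$ to $([D],j)$.

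\medskip
\emph{Step 3: conclusion.} For $j\in\{D+1,D+2,D+3\}$, put $U_{j}=U+\kk'a_{j}$. Set
\[
M=U_{D+1}U_{D+2}U_{D+3}A,\qquad z=z_{D+1}z_{D+2}z_{D+3}.
\]
Assertion 3 of Lemma \ref{LemN} reads $P_{j}U_{j}A\subseteq UU_{j}A$, so $P_{j}M\subseteq UM$. Step 2 gives $z_{j}U_{j}\subseteq UP_{j}$. As $T$ is the sum of the three spaces $U_{j}$, we obtain
\[
zTM\subseteq UP_{D+1}P_{D+2}P_{D+3}M\subseteq U^{4}M.
\]
Step 1 gives $yAM\subseteq T^{2}M$. The nonzero element $w=yz^{2}$ therefore satisfies $wAM\subseteq U^{8}M$, and by induction
\[
w^{n}A^{n}M\subseteq U^{8n}M.
\]
Since $M\neq0$, it follows that $\dim A^{n}\leq\dim U^{8n}\cdot\dim M$. Now $M\subseteq A^{4}$, so $\dim M\leq\alpha^{4}d$ by Theorem \ref{ThLec}. We conclude with (\ref{monom}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThField}]
If $\nu_{i}\leq id/(D+1)$ for all $i\in[D]$, then
\begin{equation}\label{freiman}
\sum_{i=0}^{D}(d-\nu_{i})\geq\sum_{i=0}^{D}\Bigl(1-\frac{i}{D+1}\Bigr)d=\frac{D+2}{2}\,d.
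\end{equation}

1: Take $D=\delta+1$. Then $\alpha<(D+2)/2$, so (\ref{freiman}) would contradict (\ref{sum}). Hence Proposition \ref{PropRed} applies, and it gives the stated bound.

2: Here $\alpha=(\delta+2)/2$. The case $\delta=0$ is contained in assertion 1, so let $\delta\geq1$ and take $D=\delta$. If the hypothesis of Proposition \ref{PropRed} holds, then
\[
\frac{\dim A^{n}}{d}\leq\alpha^{4}8^{\delta-1}\binom{n+\delta-1}{\delta-1}=\frac{\alpha^{4}8^{\delta-1}\delta}{n+\delta}\binom{n+\delta}{\delta}.
\]
This suffices, because $\delta(\delta+1)<4\alpha^{2}$ and $n\geq\alpha^{6}8^{\delta}$.

Otherwise (\ref{freiman}) holds, and comparison with (\ref{sum}) forces equality throughout. Writing $T_{i}$ for $T_{[i]}$, we get
\[
A^{2}=T_{\delta+1}A,\qquad d-\nu_{i-1}=\frac{\delta+2-i}{\delta+1}\,d\quad(1\leq i\leq\delta+1).
\]
We finish with a count of the kind used for Cartan characters. Let $E_{i}$ be a complement of $N([i-1],i)$ in $A$, so that $T_{i}A=T_{i-1}A+a_{i}E_{i}$. Induction on $r\geq1$ gives
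\[
T_{i}^{r}A=T_{i-1}^{r}A+T_{i}^{r-1}a_{i}E_{i}.
\]
Thus $A^{n}=T_{\delta+1}^{n-1}A=\sum_{i=1}^{\delta+1}T_{i}^{n-2}a_{i}E_{i}$. By (\ref{monom}),
\[
\dim A^{n}\leq\frac{d}{\delta+1}\sum_{i=1}^{\delta+1}(\delta+2-i)\binom{n+i-3}{i-1}=\frac{d}{\delta+1}\binom{n+\delta}{\delta}.
\]
The last equality counts the sequences $1\leq j_{1}\leq\cdots\leq j_{n}\leq\delta+1$ according to the value $i$ of $j_{n-1}$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item By \S\,\ref{groups}, both assertions hold for finite subsets of any abelian group, with cardinalities in place of dimensions.

\item There is no polynomial bound for two unrelated spaces. The sets $[N]^{N}$ and $\{0,1\}^{N}$ in $\mathbb{Z}^{N}$ give subspaces with $\dim AB<3\dim A$ and $\dim B^{n}/\dim A=((n+1)/N)^{N}$. This ratio exceeds $2^{n/2}$ for $n=2N$.

\item Assertion 2 needs some lower bound on $n$, as a variant of an example of Ruzsa shows. Let $H=H_{0}\times H_{1}\times H_{2}$ be abelian with $|H_{i}|=h$, and let $g_{1},\ldots,g_{3s}$ be a basis of $\mathbb{Z}^{3s}$. Take $S=H\cup\bigcup_{j}g_{j}H_{j\bmod3}$ in $H\times\mathbb{Z}^{3s}$. As $h\rightarrow\infty$ we have $|S|\sim h^{3}$, $|S^{2}|\sim(3s+1)h^{3}$ and $|S^{3}|\geq s^{3}h^{3}$. For $n=3$, the coefficient in assertion 2 is only $O(s^{2})$. We do not determine the exact optimum for small $n$, nor when $2\alpha$ is not an integer.
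\end{enumerate}

\subsection{Powers of small exponent}

When $n$ is much smaller than $\alpha$, Theorem \ref{ThField} can be weaker than Theorem \ref{ThLec}. Iterating Lemma \ref{LemDer} gives a bound suited to that range.

\begin{proposition}
Let $m\geq1$ be an integer and $t=m(\lfloor\alpha m\rfloor+1)$. Then, for every $n\geq1$,
\[
\dim A^{n}\leq\alpha^{\lceil n/m\rceil}\binom{n+t-1}{n}\dim A.
\]
\end{proposition}

\begin{proof}
Split $[t]$ into consecutive blocks $I_{1},\ldots,I_{m}$ of size $s=\lfloor\alpha m\rfloor+1$. Put $X_{0}=A$ and
\[
X_{r}=\{x\in X_{r-1}\mid xe_{h}\in T_{I_{r}}X_{r-1}\text{ for all }h\}.
\]
By induction, $X_{r}$ is $p$-stable for $p>rs$. Add up the spaces $a_{p}X_{r-1}\subseteq A^{2}$, $p\in I_{r}$, one at a time. At some step $p$ the dimension increases by at most $\alpha d/s<d/m$. The elements $x\in X_{r-1}$ for which $xa_{p}$ lies in the preceding sum belong to $X_{r}$, by Lemma \ref{LemDer}. So $\dim X_{r}>\dim X_{r-1}-d/m$, and $X_{m}$ contains some $y\neq0$.

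With $T=T_{[t]}$, we have $yA^{r}\subseteq T^{r}X_{m-r}\subseteq T^{r}A$ for $r\leq m$. Hence $y^{q}A^{n}\subseteq T^{n}A^{q}$ for $q=\lceil n/m\rceil$. Now apply (\ref{monom}) and Theorem \ref{ThLec}.
\end{proof}

For $\alpha\geq2$ and $m=\lceil\log\alpha\rceil$, this gives
\[
\frac{\dim A^{n}}{\dim A}\leq\alpha\,C^{n}\Bigl(1+\frac{\alpha\log^{2}\alpha}{n}\Bigr)^{n}
\]
with $C$ absolute. For large $\alpha$, this is smaller than $\alpha^{n}$ once $n$ exceeds a suitable constant multiple of $\log^{2}\alpha$.

\section{Pl\"unnecke type theorems without commutativity}

In this section $K$ is any division ring with $\kk$ central, and $m\geq2$ is an integer.

\subsection{Assuming $\alpha\leq m$}

\begin{theorem}\label{ThSkew}
Let $A$ be a nonzero subspace and $B=A^{m-1}$. Suppose that $\dim A^{m}\leq\alpha\dim A$ with $\alpha\leq m$. Then some nonzero subspace $X\subseteq A$ satisfies
\[
\dim XB^{n}\leq\alpha^{n}\dim X\qquad\text{for all }n\geq1.
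\]
In particular $\dim A^{n}\leq\alpha^{\lceil n/(m-1)\rceil}\dim A$ for all $n\geq1$.
\end{theorem}

For $m=2$, this is the conclusion of Theorem \ref{ThLec} with $B=A$. The proof in \cite{Lec} uses commutativity to move powers of $B$ to the left of $X$. We replace that step by the following alternative, which is in the spirit of Olson's results on powers of a set (see \cite{EL}).

\begin{lemma}\label{LemAlt}
Let $X\subseteq A$ be $\rho$-minimal for $B=A^{m-1}$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\dim XA^{i-1}\geq i\dim X$ for $1\leq i\leq m$;
\item[(b)] $\dim XB^{n}\leq\rho^{n}\dim X$ for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $X^{2}A^{i-1}\neq XA^{i}$ for every $i\in[m-1]$. Lemma \ref{LemKem}, with $U=X$, $V=A^{i}$ and $V'=XA^{i-1}$, gives $\dim XA^{i}\geq\dim X+\dim XA^{i-1}$. So (a) holds.

Otherwise $XA^{i}=X^{2}A^{i-1}$ for some $i\in[m-1]$. Multiplying on the right by powers of $A$, we get $XA^{s+1}=X\cdot XA^{s}$ for every $s\geq m-1$. By induction, $XA^{s}=X^{s-m+1}\cdot XB$ for these $s$. Lemma \ref{LemPet} then yields
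\[
\dim XA^{s}\leq\rho\dim X^{s-m+2}\leq\rho\dim XA^{s-m+1}.
\]
For $s=n(m-1)$ this reads $\dim XB^{n}\leq\rho\dim XB^{n-1}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSkew}]
Let $\rho\leq\alpha$ be the minimum of $\dim XB/\dim X$ over the nonzero subspaces $X\subseteq A$. Every minimizer is $\rho$-minimal for $B$.

If $\rho=\alpha$, then $X=A$ is a minimizer. As $AB^{n}=B^{n-1}AB$, Lemma \ref{LemPet} gives $\dim AB^{n}\leq\alpha\dim AB^{n-1}$, as required. If $\rho<\alpha$, a minimizer $X$ has $\dim XB<m\dim X$. Then (a) fails in Lemma \ref{LemAlt}, so (b) holds.

The last assertion follows from $\dim A^{n}\leq\dim XB^{q}$, where $q=\lceil n/(m-1)\rceil$.
\end{proof}

\noindent\textbf{Remark:} Let $A$ be spanned by the two generators of a free algebra embedded in a division ring. Then $\dim XA^{n}=2^{n}\dim X$ for all $X\subseteq A$. So the first inequality of the theorem is attained for $m=\alpha=2$, and Theorem \ref{ThField} does require commutativity.

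\subsection{Failure for $\alpha>m$}

Suppose $\kk$ has a cyclic Galois extension of every degree. For instance, $\kk$ may be $\mathbb{Q}$ or a finite field.

\begin{theorem}\label{ThEx}
For all integers $\ell,N\geq1$, there are a division ring $K$ with $\kk$ central and a subspace $A$ of $K$ such that
\[
\dim A=N\ell+1,\qquad\dim A^{m}\leq m\dim A+m^{2}\ell,\qquad\dim A^{m+1}\geq\ell^{2}.
\]
Consequently, for every $\alpha>m$ there are subspaces of arbitrarily large dimension with $\dim A^{m}\leq\alpha\dim A$ and $\dim A^{m+1}\geq c\,(\dim A)^{2}$, where $c>0$ depends only on $m$ and $\alpha$.
\end{theorem}

The construction starts from the familiar example of a subgroup with one element added. It also uses a feature that groups lack. For a finite subgroup $H$ one has $|HgH|=|Hg^{-1}H|$, whereas for a subfield $L$ the space $LgL$ can be small while $Lg^{-1}L$ is large.

\medskip
\begin{proof}
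Let $L/\kk$ be cyclic of degree $\ell$, with Galois group generated by $\sigma$. Let $K=L((z;\sigma))$ be the division ring of twisted Laurent series, in which $z\lambda=\sigma(\lambda)z$ for $\lambda\in L$. Write $P_{r}=\bigoplus_{0\leq i<r}Lz^{i}$, and put
\[
g=1-z,\qquad Q=P_{N}\,g^{m-2},\qquad A=Q+\kk g^{-1}.
\]
Since $g^{-1}=\sum_{i\geq0}z^{i}$ is not a polynomial, $\dim A=N\ell+1$.

The space $A^{m}$ is the sum of the products of $m$ factors, each equal to $Q$ or to $\kk g^{-1}$. Consider such a product other than $Qg^{-(m-1)}$. Each factor $Q$ in it is followed by some number $b\leq m-2$ of consecutive factors $\kk g^{-1}$, and $Qg^{-b}$ consists of polynomials of degree at most $N+m-3$. Suppose the product begins with exactly $a$ factors $\kk g^{-1}$. After multiplication by $g^{m}$ on the left, it then consists of polynomials of degree at most $(m-a)(N+m-2)$. So it lies in
\[
W=g^{-m}P_{m(N+m-2)+1}.
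\]
The remaining product is $P_{N}g^{-1}$. As $z^{i}g^{-1}=g^{-1}-(1+z+\cdots+z^{i-1})$, it lies in $P_{N}+Lg^{-1}$. Moreover $P_{N}\subseteq W$, because $N+m-1\leq m(N+m-2)$. Therefore
\[
\dim A^{m}\leq\dim W+\ell=\bigl(m(N+m-2)+2\bigr)\ell\leq m\dim A+m^{2}\ell.
\]

Next, $A^{m+1}\supseteq Qg^{-(m-1)}Q\supseteq Lg^{-1}L\,g^{m-2}$. For $\lambda,\mu\in L$ we have
\[
\lambda g^{-1}\mu=\sum_{i\geq0}\lambda\sigma^{i}(\mu)z^{i}.
\]
By the linear independence of $1,\sigma,\ldots,\sigma^{\ell-1}$, the vectors $(\sigma^{i}(\mu))_{0\leq i<\ell}$ span an $L$-space of dimension $\ell$. Hence $\dim Lg^{-1}L=\ell^{2}$.

For the last assertion, fix $N\geq m^{2}/(\alpha-m)$ and let $\ell\rightarrow\infty$.
\end{proof}

\subsection{Estimates beyond the threshold}

We finally measure the failure in terms of the excess of $\dim A^{m}$ over $m\dim A$.

\begin{theorem}\label{ThExcess}
Let $A$ be a nonzero subspace with $\dim A^{m}\leq m\dim A+\gamma$, where $\gamma\geq0$ is an integer. Then, for every $n\geq1$,
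\[
\dim A^{n}\leq C\bigl(\dim A+\gamma^{\lceil n/m\rceil}\bigr),
\]
where $C$ depends only on $m$ and $n$.
\end{theorem}

We need a lemma, which isolates the counting step in Ruzsa's triple product inequality (compare \cite[Theorem 3.5]{Lec}).

\begin{lemma}\label{LemTriple}
For subspaces $P$, $Q$ and $Z\subseteq A$,
\[
\dim(PAQ/PZQ)\leq\dim(PA/PZ)\cdot\dim(AQ/ZQ).
\]
\end{lemma}

\begin{proof}
Suppose first that $A=Z+\kk x$. The class of $pxq$ modulo $PZQ$ vanishes if $px\in PZ$ or if $xq\in ZQ$. So $PAQ/PZQ$ is a quotient of $(PA/PZ)\otimes(AQ/ZQ)$. In general, pass from $Z$ to $A$ one dimension at a time, and use $\sum l_{i}r_{i}\leq(\sum l_{i})(\sum r_{i})$ for nonnegative $l_{i},r_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThExcess}]
Put $d=\dim A$, $u_{i}=\dim A^{i}$, $B=A^{m-1}$ and $\rho=2m+2$. Choose a subspace $Z\subseteq A$, possibly zero, which maximizes
\[
F(Z)=\rho\dim Z-\dim ZB-\dim BZ.
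\]
Then $Z$ is $\rho$-minimal for $B$, both in $K$ and in the opposite ring. If $Z\neq0$ and case (b) of Lemma \ref{LemAlt} or of its mirror image holds, then $u_{n}\leq\rho^{n}d$ and we are done. So, with $c=d-\dim Z$, we may assume that
\begin{equation}\label{low}
\dim ZA^{i-1}\geq i(d-c)\quad\text{and}\quad\dim A^{i-1}Z\geq i(d-c)\qquad(1\leq i\leq m).
\end{equation}
Put $r=\dim(A^{m}/ZB)$ and $l_{i}=\dim(A^{i}/A^{i-1}Z)$. By (\ref{low}), both $r$ and $l_{m}$ are at most $\gamma+mc$. From $F(Z)\geq F(A)$ we get $\rho c\leq r+l_{m}$. Hence $c\leq\gamma$, and $r,l_{m}\leq(m+1)\gamma$.

If $l_{m}=0$, then $A^{n}=BZA^{n-m}$ for $n\geq m$. The mirror image of Lemma \ref{LemPet} gives $u_{n}\leq\rho u_{n-m+1}$, and the result follows. So assume $l_{m}>0$, which forces $\gamma\geq1$. Then $A^{i}Z\neq A^{i+1}$ for $1\leq i<m$, and Lemma \ref{LemKem} gives $u_{i+1}\geq u_{i}+d-c$. Thus $u_{i}\leq md+\gamma-(m-i)(d-c)$ for $i\leq m$. Together with (\ref{low}), this yields
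\[
l_{i}\leq\gamma+mc\leq(m+1)\gamma\qquad(1\leq i\leq m).
\]

Now put $v_{j}=\dim(A^{j+m}/A^{j}ZB)$. We have $v_{0}=r$, and $v_{j}\leq l_{j+1}r$ for $1\leq j<m$ by Lemma \ref{LemTriple}. We claim that
\begin{equation}\label{rec}
v_{j}\leq\rho\,v_{j-m+1}+l_{m}v_{j-m}\qquad(j\geq m).
\end{equation}
Write $A^{m}=BZ\oplus E$, so that $A^{j+m}=BZA^{j}+EA^{j}$. Let $W=A^{j-m+1}ZB$. Then $BW=A^{j}ZB$ and $W+ZA^{j}\subseteq A^{j+1}$. By the mirror image of Lemma \ref{LemPet}, the image of $BZA^{j}$ modulo $A^{j}ZB$ has dimension at most $\rho v_{j-m+1}$. The image of $EA^{j}$ has dimension at most $l_{m}v_{j-m}$, because $EA^{j-m}ZB\subseteq A^{j}ZB$. This proves (\ref{rec}).

Induction on $j$ now gives $v_{j}=O_{m,j}(\gamma^{1+\lceil j/m\rceil})$. Finally, for $n\geq m$, Lemma \ref{LemPet} gives
\[
u_{n}=\dim A^{n-m}ZB+v_{n-m}\leq\rho\,u_{n-m+1}+O_{m,n}(\gamma^{\lceil n/m\rceil}).
\]
Since $u_{n}\leq md+\gamma$ for $n\leq m$, the theorem follows by induction on $n$.
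\end{proof}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item For $m<n\leq2m$ the bound is $O(\dim A+\gamma^{2})$. The spaces of Theorem \ref{ThEx}, with $\gamma=m^{2}\ell$, attain this order for all $N$ and $\ell$. For instance, $\dim A^{2}\leq2\dim A+O(\sqrt{\dim A})$ forces $\dim A^{4}=O(\dim A)$, and no error term of larger order does.

\item For $n>2m$ we do not determine the optimal exponent of $\gamma$. It lies between $2$ and $\lceil n/m\rceil$.
\end{enumerate}

\end{document}
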